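# Stabilization of a (3+1)D soliton in a Kerr medium over exponentially long distances by an oscillating dispersion coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dispersion coefficient $1+g\sin\omega z$, with $g$ large, stabilizes light bullets in the (3+1)-dimensional cubic nonlinear Schrödinger equation. There is a nonempty window of powers, $P_1<P\sqrt{\omega/g}<P_2$, in which the averaged Hamiltonian has ground states. A pulse launched near a ground state stays near the set of ground states for $\exp(cg^{1/15})$ diffraction lengths. This holds for the full, nonaveraged equation, and the perturbation may be nonradial and of finite smoothness. The upper threshold $P_2$ is finite for sinusoidal modulation and infinite for two-step modulation.

## I. Introduction

In a uniform Kerr medium the (3+1)D soliton of the nonlinear Schrödinger equation (NLS) is unstable. Abdullaev, Baizakov and Salerno [1] found that a periodic dispersion coefficient can stabilize its (2+1)D counterpart. Adhikari [2] then reported stabilization in (3+1)D, on the basis of a Gaussian approximation and of radial simulations up to $z=2000$. He found a lower limit on the power but no upper limit.

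Most rigorous work on dispersion management concerns the averaged equation of Gabitov and Turitsyn [3]. Its ground states were constructed by Zharnitsky *et al.* [4], and thresholds for their existence are known in one and two dimensions [5,6]. Let $n\gg1$ be the number of modulation periods per diffraction length. The averaging theorems of Refs. [4,7] transfer information to the original equation over a number of diffraction lengths that stays fixed as $n\to\infty$. Global averaging is known for solutions that scatter [8], which solitons do not.

For the nonaveraged (3+1)D equation, Murphy and Van Hoose [9] proved scattering of small data and constructed collapsing solutions. They pointed to the lack of a conserved energy as the obstacle to trapping arguments. The longest persistence of a (3+1)D soliton that we know to have been proved is due to Murphy [10]. For fast modulation of fixed amplitude, he showed that the NLS soliton survives for $O(\log n)$ diffraction lengths.

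Here we prove stability over $\exp(cn^{1/15})$ diffraction lengths for the model of Ref. [2], in the regime of large modulation amplitude. Below a critical power, we show that the averaged Hamiltonian is almost conserved over this distance for all sufficiently smooth and localized pulses. Such pulses do not collapse, and those of negative energy do not spread out either. We also show that the sinusoidal map has an upper critical power, above which ground states do not exist.

Several ingredients are borrowed. Stability is deduced from compactness, following Cazenave and Lions [11]. The almost conserved quantity comes from Neishtadt's iteration [12] applied to a Fourier truncation, as in the work of Matthies and Scheel [13], which also treats dispersion management. Their exponentially small remainders require the solution to remain bounded in a Gevrey norm. Our main new step, Lemma 3, controls the high frequencies over arbitrary distances using only an $H^1$ bound on the solution. It adapts the tail estimates of Hundertmark and Lee for stationary solitons [14], and Tao's separation of the distant and recent past [15].

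In Sec. II we solve the variational problem without a trial function. In Sec. III we prove stabilization for the full equation. Section IV summarizes the results and their limitations.

## II. Variational Calculation

We consider
$$
i\partial_z u+\frac{\gamma(z)}2\Delta u+|u|^2u=0,\qquad \gamma(z)=1+g\,\gamma_0(\omega z), \tag{1}
$$
where $\Delta$ acts on $\mathbf r=(x,y,t)\in\mathbb R^3$. We treat the *sinusoidal map* $\gamma_0=\sin$ of Ref. [2] and the *two-step map* $\gamma_0=\operatorname{sgn}\sin$. The power $P=\|u\|_2^2$ is conserved.

The substitution $u=a^{-1/2}\tilde u(\mathbf r/\sqrt a,z/a)$ with $a=g/\omega$ replaces $\omega$ by $g$ and $P$ by $P\sqrt{\omega/g}$. We therefore set $\omega=g$ without loss of generality.

Write $U(s)=e^{is\Delta/2}$ and $F(u)=|u|^2u$. We use the dispersive and Strichartz estimates [16]
$$
\|U(s)f\|_p\le C|s|^{-3(\frac12-\frac1p)}\|f\|_{p'}\quad(p\ge2),\qquad
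\|U(s)f\|_{L^q_sL^p}\le C\|f\|_2\quad\Big(\tfrac2q+\tfrac3p=\tfrac32,\ q>2\Big). \tag{2}
$$

Let $D(\tau)=\int_0^\tau\gamma_0$, so that $0\le D\le\pi$. We remove the linear breathing by setting
$$
u(z)=U(D(gz))\,v(z).
$$
Then $i\partial_zv=\delta H/\delta\bar v$, where
$$
H(\tau,v)=\tfrac12\|\nabla v\|_2^2-\tfrac12h_v(D(\tau)),\qquad h_v(s)=\|U(s)v\|_4^4,\qquad \tau=gz .
$$
The average of $H$ over a period is
$$
E(v)=\tfrac12\|\nabla v\|_2^2-\tfrac12Q(v),\qquad Q(v)=\frac1{2\pi}\int_0^{2\pi}h_v(D(\tau))\,d\tau .
$$
Let $e(P)$ be the infimum of $E$ at power $P$, and let $\mathcal G_P$ be the set of minimizers, or ground states. Define
$$
\frac1{P_1}=\sup_{v\ne0}\frac{Q(v)}{\|v\|_2^2\|\nabla v\|_2^2},
$$
so that $e(P)<0$ exactly when $P>P_1$.

**Theorem 1.** *One has $P_1>0$. There is a $P_2>P_1$, finite for the sinusoidal map and infinite for the two-step map, with the following properties.*

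*(a) If $\bar P<P_2$, every set $\{\|v\|_2^2\le\bar P,\ E(v)\le C\}$ is bounded in $H^1$. If $P>P_2$, then $e(P)=-\infty$.*

*(b) Let $P_1<P<P_2$. Every sequence with $\|v_n\|_2^2\to P$ and $E(v_n)\to e(P)$ has a subsequence that, after translations, converges in $H^1$ to an element of $\mathcal G_P$. There are $c,C>0$ such that $\int e^{c|\xi|}|\hat\phi|^2d\xi\le C$ for all $\phi\in\mathcal G_P$.*

For the two-step map this is a routine extension of Refs. [4–6]. The new features are the finite threshold $P_2$ and the strict inequality $P_1<P_2$.

*Proof.* We have
$$
\sup_s h_v\le C\|v\|_2\|\nabla v\|_2^3,\qquad \int_{\mathbb R}h_v\,ds\le C\|v\|_2^3\|\nabla v\|_2 . \tag{3}
$$
The first bound is the Gagliardo–Nirenberg inequality. The second follows from $\dot W^{1/4,3}\subset L^4$ and Eq. (2) with $(q,p)=(4,3)$.

We need two standard facts about a bounded sequence $v_n$ in $H^1$.

- **(L)** If $h_{v_n}(s_n)\ge c>0$ with $s_n$ bounded, then a subsequence of translates of $v_n$ has a nonzero weak limit. This is Lieb's lemma [17] applied to $U(s_n)v_n$, together with the strong continuity of $U$.
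- **(BL)** If $v_n\rightharpoonup v$, then $h_{v_n}(s)-h_{v_n-v}(s)\to h_v(s)$ for each $s$ [18].

*Step 1: the two-step map.* Here $Q=\pi^{-1}\int_0^\pi h_v\,ds$, so $Q$ obeys both bounds in Eq. (3). Their geometric mean gives $P_1>0$. The second bound gives (a) with $P_2=\infty$.

*Step 2: the sinusoidal map.* Here $Q=Q_2$, where for $0<L\le\infty$
$$
Q_L(v)=\frac1{\pi\sqrt2}\int_0^L\frac{h_v(s)\,ds}{\sqrt{s(1-s/L)}} .
$$
The weight is at most $s^{-1/2}+(L-s)^{-1/2}$. The points within a distance $S$ of an endpoint therefore contribute at most $CS^{1/2}\sup h_v$. The remaining points contribute at most $CS^{-1/2}\int h_v$. Optimizing in $S$ gives, uniformly in $L$,
$$
Q_L(v)\le C\|v\|_2^2\|\nabla v\|_2^2. \tag{4}
$$
In particular $P_1>0$.

Call $w$ normalized if $\|w\|_2=\|\nabla w\|_2=1$, and let $\kappa(L)$ be the supremum of $Q_L$ over normalized functions. The dilation $w_\lambda=\lambda^{3/2}w(\lambda\,\cdot)$ satisfies $Q_L(w_\lambda)=\lambda^2Q_{L\lambda^2}(w)$. Hence
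$$
Q_L(v)\le\kappa\big(L\|\nabla v\|_2^2/\|v\|_2^2\big)\,\|v\|_2^2\|\nabla v\|_2^2 , \tag{5}
$$
and, for normalized $w$,
$$
E(\sqrt P\,w_\lambda)=\tfrac12P\lambda^2\,[1-PQ_{2\lambda^2}(w)] . \tag{6}
$$
Thus $1/P_1=\sup_L\kappa(L)$. We define
$$
1/P_2=\kappa_\infty=\limsup_{L\to\infty}\kappa(L).
$$
Fatou's lemma and Eq. (5) give $Q_\infty(v)\le\kappa_\infty\|v\|_2^2\|\nabla v\|_2^2$, so $\kappa_\infty>0$. Part (a) now follows from Eqs. (5) and (6).

*Step 3: $\kappa_\infty$ is attained by $Q_\infty$.* Choose $L_n\to\infty$ and normalized $w_n$ with $Q_{L_n}(w_n)\to\kappa_\infty$. The interval $[S,L_n-S]$ contributes $O(S^{-1/2})$. So $h_{w_n}(s_n)\ge c$ for some $s_n$ at a bounded distance from an endpoint.

Replacing $w_n$ by $\overline{U(L_n)w_n}$ exchanges the endpoints, so we may take $s_n$ bounded. By (L) we may assume that $w_n=w+r_n$, with $w\neq0$ and $r_n\rightharpoonup0$. Then
$$
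Q_{L_n}(w_n)-Q_{L_n}(r_n)\to Q_\infty(w).
$$
To see this, use (BL) and dominated convergence on $[0,S]$. On $[L_n-S,L_n]$ use the fact that $\|U(s)w\|_4\to0$ as $s\to\infty$. Finally let $S\to\infty$.

Put $\alpha=\|w\|_2^2$ and $\beta=\|\nabla w\|_2^2$, both in $(0,1]$. Then
$$
\limsup Q_{L_n}(r_n)\le\kappa_\infty(1-\alpha)(1-\beta).
$$
This follows from Eq. (5) if $\alpha,\beta<1$, and from Eq. (4) otherwise. Hence $1\le\alpha\beta+(1-\alpha)(1-\beta)$, which forces $\alpha=\beta=1$. So $w$ is normalized and $Q_\infty(w)=\kappa_\infty$.

*Step 4: $P_1<P_2$.* For this $w$, Fubini's theorem gives
$$
\int_0^\Lambda\frac{Q_\infty(w)-Q_L(w)}{\sqrt L}\,dL
=\frac{\sqrt2}{\pi}\int_0^\infty\frac{\sqrt\Lambda-\sqrt{(\Lambda-s)_+}}{\sqrt s}\,h_w(s)\,ds .
$$
The fraction on the right lies in $[0,1]$ and tends to zero as $\Lambda\to\infty$. Since $h_w$ is integrable, both sides tend to zero.

The integrand on the left is positive for small $L$, because $Q_L(w)\to0$ as $L\to0$. It must therefore be negative for some $L$. For that $L$ we have $\kappa(L)>\kappa_\infty$, which proves $P_1<P_2$.

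*Step 5: ground states.* By (a), the sequence in (b) is bounded in $H^1$. After adjusting amplitudes we may assume that it has power exactly $P$. Since $Q\ge-2E$ and $e(P)<0$, facts (L) and (BL) give, for a subsequence of translates,
$$
v_n=\phi+r_n,\qquad \phi\ne0,\qquad r_n\rightharpoonup0,\qquad E(v_n)=E(\phi)+E(r_n)+o(1).
$$
A function $f$ of power $\alpha P$, with $0<\alpha\le1$, satisfies
$$
E(f)=\alpha E(f/\sqrt\alpha)+\frac{1-\alpha}{2\alpha}Q(f)\ge\alpha e(P)+\frac{1-\alpha}{2\alpha}Q(f).
$$
Applying this to $\phi$ and to $r_n$, and using $Q(\phi)>0$, shows that $\phi$ has power $P$. Then $Q(r_n)\to0$, and $E(\phi)\ge e(P)$ forces $\nabla r_n\to0$ in $L^2$.

Analyticity follows by the method of Bona and Li [19]. A ground state solves
$$
(\nu-\tfrac12\Delta)\phi=\frac1{2\pi}\int_0^{2\pi}U(-D)F(U(D)\phi)\,d\tau,\qquad \nu P=\tfrac12Q(\phi)-e(P)\ge|e(P)| .
$$
The right side is bounded in $L^2$, so $\mathcal G_P$ is bounded in $H^2$. The function $\varphi=|\hat\phi(\xi)|+|\hat\phi(-\xi)|$ is therefore bounded in $L^1\cap L^2$. It obeys $(1+|\xi|)\varphi\le C\varphi*\varphi*\varphi$, so it is also bounded in $L^\infty$.

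Its moments $a_k=\int|\xi|^k\varphi\,d\xi/k!$ satisfy $(k+1)a_{k+1}\le C\sum_{i+j+l=k}a_ia_ja_l$. They are majorized by the Taylor coefficients of the solution of $y'=Cy^3$, $y(0)=a_0$. Hence $\int e^{c|\xi|}\varphi\,d\xi\le C$, which gives the last claim. ∎

Gaussians give explicit bounds on the thresholds. A Gaussian of power $P$ that focuses to width $\sigma$ at $s=s_0$ has
$$
\|\nabla v\|_2^2=\frac{3P}{2\sigma^2},\qquad h_v(s)=\frac{P^2}{(2\pi)^{3/2}\sigma^3}\Big[1+\frac{(s-s_0)^2}{\sigma^4}\Big]^{-3/2}.
$$
For the two-step map, the choice $s_0=\sigma^2=\pi/2$ gives $E<0$ whenever $P>3\sqrt2\,\pi^2\approx41.9$. For the sinusoidal map, inserting $s_0=0$ in $Q_\infty$ gives, with Euler's gamma function,
$$
P_2\le24\pi^3/\Gamma(1/4)^2<57 .
$$

## III. Result for the Full Equation

We measure the input pulse in the norm
$$
\|u_0\|_*=\inf_{u_0=u_a+u_b}\Big\{\|e^{|\xi|^{1/7}}\hat u_a\|_2+\|u_b\|_{H^3}+\|u_b\|_{W^{3,10/9}}\Big\}.
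$$
It is finite for Schwartz functions and for $C^3$ functions of compact support. By Theorem 1 it is bounded on $\mathcal G_P$.

**Theorem 2.** *Fix either map, $\bar P<P_2$ and $R>0$. There are $c,C,g_0>0$ with the following property. If $g\ge g_0$, $\|u_0\|_2^2\le\bar P$ and $\|u_0\|_*\le R$, then the solution of Eq. (1) with $u(0)=u_0$ exists on*
$$
0\le z\le\exp(cg^{1/15}),
$$
*and the following hold throughout this interval.*

*(a) No collapse:*
$$
\|u(z)\|_{H^1}+\|u(z)\|_\infty\le C,\qquad |E(v(z))-E(u_0)|\le Cg^{-1/15}.
$$

*(b) No spreading: if $E(u_0)\le-\eta<0$, then at each $z$ some ball of unit radius contains power at least $c_\eta>0$.*

*(c) Stability: let $P_1<P<\bar P$ and $\eta>0$. There is a $\delta>0$, independent of $g$ and $R$, such that*
$$
\operatorname{dist}_{H^1}(u_0,\mathcal G_P)\le\delta\quad\Longrightarrow\quad\operatorname{dist}_{H^1}(v(z),\mathcal G_P)\le\eta .
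$$
*In (b) and (c), $g_0$ also depends on $\eta$ and, in (c), on $P$.*

Put $\epsilon=1/g\le1/2$. From now on $\Gamma(z)=z+D(gz)$ denotes the accumulated dispersion. Equation (1) reads
$$
u(z)=U(\Gamma(z))u_0+i\int_0^zU(\Gamma(z)-\Gamma(z'))F(u(z'))\,dz' . \tag{7}
$$
Since $H^2$ is an algebra, Eq. (7) has a unique local $H^2$ solution, which continues as long as its $H^2$ norm stays bounded.

Let $S_N$ be the Fourier projection onto the cube $[-N,N]^3$, and let $\Pi_N=1-S_N$. By M. Riesz's theorem, both are bounded on $L^p$ for $1<p<\infty$, uniformly in $N$.

### A. Linear estimates

For the sinusoidal map $\gamma$ has zeros, and the field lingers near the corresponding values of $\Gamma$. The first lemma quantifies this.

**Lemma 1.** *Uniformly in $g\ge 2$, for every interval $I$, every interval $J$ of length at most one, and every $q>2$,*
$$
|\{z:\Gamma(z)\in I\}|\le C(|I|+\epsilon|I|^{1/2}),\qquad \int_J|\varphi(\Gamma(z))|\,dz\le C_q\|\varphi\|_{L^q(\mathbb R)} . \tag{8}
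$$

*Proof.* We have $\Gamma(z)=G(z/\epsilon)$ with $G(\tau)=\epsilon\tau+D(\tau)$. The function $G$ has two monotone branches per period. Their ranges have bounded length, with endpoints in two progressions $t_j+2\pi\epsilon\mathbb Z$, $j=1,2$.

For the two-step map, $|G'|\ge1/2$. For the sinusoidal map, let $\tau_*$ be the zero of $G'=\epsilon+\sin\tau$ nearest to $\tau$. Then
$$
|G'(\tau)|\ge c|\tau-\tau_*|\ge c|G(\tau)-G(\tau_*)|^{1/2}.
$$
Let $m(t)$ be the density of the image of $dz$ under $\Gamma$. In both cases a branch contributes to $m$ at most $C\epsilon|t-t_*|^{-1/2}\mathbf 1_{|t-t_*|\le C}$ for each endpoint $t_*$ of its range. Summing over the branches gives
$$
m(t)\le C+C\epsilon\sum_{j=1,2}\operatorname{dist}(t,\,t_j+2\pi\epsilon\mathbb Z)^{-1/2}.
$$
Integration gives the first claim. It also shows that $m$ is uniformly bounded in $L^{q'}$ on intervals of length $1+\pi$, because $q'<2$. Such an interval contains $\Gamma(J)$, so the second claim follows from Hölder's inequality. ∎

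Combining Eq. (8) with the Strichartz pair $(q,p)=(20/9,5)$ gives
$$
\int_J\|U(\Gamma(z))f\|_5\,dz\le C\|f\|_2 . \tag{9}
$$

For $N\ge2K\ge2$, the bilinear Strichartz estimate [20] states that
$$
\|U(s)S_Kf_1\cdot U(s)\Pi_Nf_2\|_{L^2_sL^2}\le CKN^{-1/2}\|f_1\|_2\|f_2\|_2 .
$$
The same product is bounded in $L^\infty_sL^2$ by $CK^{3/2}\|f_1\|_2\|f_2\|_2$. Interpolating to $L^4_sL^2$ and using Eq. (8), we obtain
$$
\int_J\|U(\Gamma(z))S_Kf_1\cdot U(\Gamma(z))\Pi_Nf_2\|_2\,dz\le C_KN^{-1/4}\|f_1\|_2\|f_2\|_2 . \tag{10}
$$

### B. Control of high frequencies

In this subsection $u\in C([0,T];H^2)$ is a solution with
$$
\|u_0\|_*\le R,\qquad \sup_{[0,T]}\|u\|_{H^1}\le M .
$$
The constants $c,C$ depend on $M$ and $R$, but not on $T$ or $g$. We write $F$ for $F(u)$.

**Lemma 2.** *If $g\ge g_0(M)$, then $B:=\sup_{[0,T]}\|u\|_{10}\le C$.*

*Proof.* Combine Eq. (2) with the embeddings $\dot W^{1,p}\subset\dot W^{k,q'}$ and $\dot W^{k,q}\subset L^{10}$, taking $(p,k,q)=(\frac{10}7,\frac45,\frac{30}{11})$ and $(\frac65,\frac35,\frac{10}3)$. Use also Eq. (2) directly in $L^{10}$. This gives
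$$
\|U(s)F\|_{10}\le C\min\big(|s|^{-2/5}\|\nabla F\|_{10/7},\ |s|^{-3/5}\|\nabla F\|_{6/5},\ |s|^{-6/5}\|F\|_{10/9}\big).
$$
By Hölder's inequality the three norms are at most $CB^2$, $C$ and $C$. Split Eq. (7) according to the dyadic size $\ell$ of $|\Gamma(z)-\Gamma(z')|$. Lemma 1 gives
$$
B\le CR+C\sum_{\ell\in2^{\mathbb Z}}(\ell+\epsilon\ell^{1/2})\min(B^2\ell^{-2/5},\ell^{-3/5},\ell^{-6/5})\le CR+C+C\epsilon B .
$$
Since $B$ is finite, the last term can be absorbed when $\epsilon$ is small. ∎

Thus $u$ and its Fourier projections are bounded in $L^2\cap L^{10}$. Define
$$
X=L^5+L^{10},\qquad Y=L^{10/9}\cap L^2,\qquad Y'=L^2+L^{10},\qquad Z=L^{5/2}\cap L^5 .
$$
Hölder's inequality gives
$$
\|f_1f_2f_3\|_Y\le C\|f_1\|_{L^2\cap L^{10}}\|f_2\|_Z\|f_3\|_X . \tag{11}
$$
For $K\ge1$ we also have
$$
\|\Pi_Ku\|_Z\le CK^{-1/50}\|\Pi_Ku\|_{Y'}^{1/5}. \tag{12}
$$
Indeed, the $H^1$ bound gives $\|\Pi_Ku\|_Z\le CK^{-1/10}$. Next, split $\Pi_Ku$ into disjointly supported pieces whose norms in $L^2$ and $L^{10}$, respectively, are at most $C\|\Pi_Ku\|_{Y'}$. Interpolating each piece against the bound in $L^2\cap L^{10}$ gives $\|\Pi_Ku\|_Z\le C\|\Pi_Ku\|_{Y'}^{1/4}$. Equation (12) is a weighted geometric mean of these two bounds.

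**Lemma 3.** *If $g\ge g_0(M)$, then for $0\le z\le T$ and $N\ge1$ one has $\|u(z)\|_\infty\le C$, $\|u(z)\|_{H^2}\le C(1+z)$ and*
$$
\|\Pi_Nu(z)\|_{H^1}+N\int_0^z\|\Pi_Nu\|_X\,dz'\le CN\big[N^{-3}+(1+z)e^{-cN^{1/7}}\big]. \tag{13}
$$

*Proof.* Let $J_n=[n,n+1]\cap[0,T]$ and
$$
W(N,n)=e^{-(N/N_0)^{1/7}}+(1+N/N_0)^{-3}(1+n)^{-11/10}.
$$
We shall find $A,N_0\ge1$, depending only on $M$ and $R$, such that for every $N>0$
$$
\int_{J_n}\|\Pi_NF\|_Y\,dz\le A\,W(N,n)\qquad\text{for all }n\ge0. \tag{14}
$$
In Steps 1–3, $C$ is independent of $A$, $N_0$ and the auxiliary parameters $L$ and $K_*$.

*Step 1: consequences of Eq. (14) at one value of $N$.* Fix an integer $L\ge7$. For $z\in J_n$, use Eq. (7) to write $\Pi_Nu=w_0+w_1+w_2$. Here $w_0$ is the free term, $w_1$ is the integral over $z'<n-L$, and $w_2$ is the rest.

The two parts of the data satisfy $\|\Pi_Nu_a\|_2\le Ce^{-N^{1/7}}$ and $\|\Pi_Nu_b\|_Y\le C(1+N)^{-3}$. Also $\Gamma(z)\ge n$ on $J_n$. Equations (2) and (9) therefore give
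$$
\sup_{J_n}\|w_0\|_{Y'}+\int_{J_n}\|w_0\|_X\,dz\le CW(N,n).
$$

If $z'\in J_k$ with $k<n-L$, then $\Gamma(z)-\Gamma(z')\ge n-k-1-\pi\ge c(n-k)$. Hence
$$
\sup_{J_n}\|w_1\|_{10}\le CA\sum_{k<n-L}(n-k)^{-6/5}W(N,k)\le CAL^{-1/10}W(N,n).
$$
Here we used $\sum_{k<n}(n-k)^{-11/10}W(N,k)\le CW(N,n)$.

Finally, $w_2$ is a superposition of free waves $U(\Gamma(z))\Pi_Nf(z')$, with coefficients of modulus at most one and with
$$
\int\|f(z')\|_2\,dz'\le CAL^3W(N,n).
$$
Taking $L=7$ and using Eq. (9), we obtain
$$
\sup_{J_n}\|\Pi_Nu\|_{Y'}+\int_{J_n}\|\Pi_Nu\|_X\,dz\le CAW(N,n). \tag{15}
$$

Now let $N\ge2K\ge2$ and keep $L$ arbitrary. On $J_n$, Duhamel's formula started at $z=n$ writes $S_Ku$ as a similar superposition. Its total $L^2$ norm is at most $C$, because $\|F\|_2\le C$. We estimate $w_0$ and $w_1$ by Eq. (11). For $w_2$ we use
$$
\||S_Ku|^2w_2\|_Y\le C\|S_Ku\|_{L^{5/2}\cap L^\infty}\|S_Ku\cdot w_2\|_2 ,
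$$
followed by Minkowski's inequality and Eq. (10). The result is
$$
\int_{J_n}\||S_Ku|^2\,\Pi_Nu\|_Y\,dz\le\big[C+CAL^{-1/10}+C_KAL^3N^{-1/4}\big]W(N,n). \tag{16}
$$

*Step 2: a property of the weight.* For $0<K\le N/3$,
$$
W(K/2,n)^{1/5}\,W(N-2K,n)\le CW(N,n). \tag{17}
$$
By scaling it suffices to take $N_0=1$. Put $b=(1+n)^{-11/10}$. Since $W\le2$ and $N-2K\ge N/3$, the algebraic part of $W(N-2K,n)$ satisfies the required bound. So does the exponential part if $b(1+N)^{-3}\ge e^{-(N/3)^{1/7}}$.

In the remaining case $b\le Ce^{-(N/6)^{1/7}}$, and so $W(K/2,n)\le Ce^{-(K/2)^{1/7}}$. It then suffices that
$$
(N-2K)^{1/7}+\tfrac15(K/2)^{1/7}\ge N^{1/7}.
$$
The left side is concave in $K$, and equality holds at $K=0$. At $K=N/3$ the inequality holds because $3^{-1/7}>0.85$ and $6^{-1/7}>0.75$.

*Step 3: induction on the frequency.* Since $\|\Pi_NF\|_Y\le C$, Eq. (14) holds for $N\le N_0$ once $A$ is large. Let $K_*\ge2$ and $N>N_0\ge8K_*$, and assume Eq. (14) for all frequencies up to $N-1$.

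Set $K_j=2^{-j}N/3$ for $0\le j\le p$, where $K_*\le K_p<2K_*$. Expand $F(S_{K_j}u+\Pi_{K_j}u)$, and let $F_j$ be the sum of the terms with at most one factor $\Pi_{K_j}u$. Complex conjugates are suppressed in what follows. We have
$$
F=(F-F_0)+\sum_{j<p}(F_j-F_{j+1})+F_p .
$$

Each term of $F-F_0$ contains two factors $\Pi_{K_0}u$, and $K_0=N-2K_0$.

Next consider $\Pi_N(F_j-F_{j+1})$. Terms with all three frequencies in $[-K_j,K_j]^3$ vanish, because $3K_j\le N$. Every other term contains exactly one factor $\Pi_{K_j}u$ and at least one factor $S_{K_j}\Pi_{K_j/2}u$. The two low frequencies add up to a point of $[-2K_j,2K_j]^3$, so the high factor may be replaced by $\Pi_{N-2K_j}u$.

By Eqs. (11), (12), (15) and (17), these two groups contribute to the left side of Eq. (14) at most
$$
CA^{6/5}\sum_{j\le p}K_j^{-1/50}W(K_j/2,n)^{1/5}W(N-2K_j,n)\le CA^{6/5}K_*^{-1/50}W(N,n).
$$

In the same way, $\Pi_NF_p$ reduces to three terms, each with two factors $S_{K_p}u$ and one factor $\Pi_{N-2K_p}u$. Equation (16) applies, because $N-2K_p\ge N/2\ge2K_p$. Moreover $W(N-2K_p,n)\le CW(N,n)$, because $2K_p\le N_0$. Altogether,
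$$
\int_{J_n}\|\Pi_NF\|_Y\,dz\le\Big[C+CAL^{-1/10}+CA^{6/5}K_*^{-1/50}+C_{K_*}AL^3N_0^{-1/4}\Big]W(N,n).
$$
Choose first $A$, then $L$ and $K_*$, and finally $N_0$, so that each term in the bracket is at most $A/4$. This closes the induction.

*Step 4: conclusion.* Sum Eqs. (14) and (15) over $n\le z$ and use Eq. (7). This gives
$$
\|\Pi_Nu(z)\|_2+\int_0^z\|\Pi_Nu\|_X\,dz'\le C\big[N^{-3}+(1+z)e^{-cN^{1/7}}\big].
$$
Dyadic summation yields Eq. (13) and the $H^2$ bound. Bernstein's inequality and Eq. (15) give
$$
\|S_{2N}\Pi_Nu\|_\infty\le CN^{3/2}\|\Pi_Nu\|_{Y'}\le CN^{-3/2},
$$
which sums to the $L^\infty$ bound. ∎

### C. An almost conserved quantity

Regard $\mathcal H=S_NH^1$, for $N\ge1$, as a real Hilbert space with the $H^1$ norm. The truncation of the equation for $v$ to $\mathcal H$ is
$$
dw/d\tau=\mathcal J\,dH(\tau,w).
$$
The constant skew operator $\mathcal J$ sends the functional $2\operatorname{Re}\int\bar f(\cdot)$, with $f\in\mathcal H$, to $-i\epsilon f$. Its norm is at most
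$$
\lambda:=2\epsilon N^2 .
$$
By the Sobolev inequality, the polynomial $H$ is bounded on each ball $B_r$ of radius $r$ in the complexification of $\mathcal H$, uniformly in $\tau$ and $N$. The next lemma is Neishtadt's [12]. We include the proof to show that its constants do not depend on $N$.

**Lemma 4.** *Given $M$, there are $c,C>0$ such that, if $\lambda\le c$, there is a real $C^1$ function $I(\tau,w)$ that satisfies, for $\|w\|_{H^1}\le M$,*
$$
|I-E|\le C\lambda,\qquad\|dI\|\le C,\qquad|\partial_\tau I+dI\,\mathcal J\,dH|\le Ce^{-c/\lambda}.
$$

*Proof.* Consider a Hamiltonian $k(w)+p(\tau,w)$, analytic on $B_r$, with $p$ periodic in $\tau$ and of zero mean. Suppose that $\|dk\|\le b$ and $|p|\le\mu$ on $B_r$.

Let $\chi=\int_0^\tau p\,d\tau'$, and let $\Phi^s$ be the flow of $\mathcal Jd\chi$ at fixed $\tau$. By Cauchy's estimate, the speed of this flow on $B_{r-\varrho}$ is at most $\zeta=2\pi\lambda\mu/\varrho$. If $\zeta\le\varrho$, then $\Phi^s$ maps $B_{r-2\varrho}$ into $B_{r-\varrho}$ for $0\le s\le1$.

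The canonical change of variables $\Phi^1$ produces the Hamiltonian
$$
(k+p)\circ\Phi^1-\int_0^1\partial_\tau\chi\circ\Phi^s\,ds=k\circ\Phi^1+\int_0^1(p\circ\Phi^1-p\circ\Phi^s)\,ds .
$$
On $B_{r-2\varrho}$ this differs from $k$ by at most $\nu=(b+\mu/\varrho)\zeta$. Split it into its mean $k'$ and its oscillating part $p'$. On $B_{r-3\varrho}$ we then have
$$
|k'-k|\le\nu,\qquad|p'|\le2\nu,\qquad\|dk'\|\le b+\nu/\varrho .
$$

Start from $k=E$ and $p=H-E$ on $B_{M+7}$, and take one step with $\varrho=1$. This gives $b\le C_1$ and $\mu\le C_1\lambda$ on $B_{M+4}$, for some $C_1\ge1$.

Now take $\lfloor1/(3\varrho)\rfloor$ further steps with $\varrho=24\pi C_1\lambda$. As long as $b\le2C_1$ and $\mu\le C_1\lambda$, we have $\zeta=\mu/(12C_1)\le\varrho$ and $\nu\le\mu/4$. So the bound $\mu$ can be halved at each step, and $b$ increases by less than one in total.

We end on $B_{M+3}$ with $|p|\le Ce^{-c/\lambda}$ and $|k-E|\le C\lambda$. The composed transformation $\Psi_\tau$ moves points by at most $C\lambda$. Cauchy's estimate gives $\|d\Psi_\tau-1\|\le1/2$ on $B_{M+2}$, so $\Psi_\tau$ has an inverse on $B_{M+1}$ with bounded derivative.

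Set $I=k\circ\Psi_\tau^{-1}$. Its derivative along the truncated flow is $dk\,\mathcal J\,dp$, evaluated at $\Psi_\tau^{-1}w$. This is at most $Ce^{-c/\lambda}$ in modulus. ∎

### D. Proof of Theorem 2

By Theorem 1(a), we can choose $M=M(\bar P,R)$ such that
$$
\|v\|_2^2\le\bar P,\quad E(v)\le E(u_0)+1\quad\Longrightarrow\quad\|v\|_{H^1}\le M-1 .
$$
Consider any interval $[0,T]$ on which the solution exists and $\|u\|_{H^1}=\|v\|_{H^1}\le M$. Take $N=g^{7/15}$, so that
$$
\lambda=2g^{-1/15},\qquad N^{1/7}=g^{1/15}.
$$
The function $w=S_Nv$ satisfies
$$
\frac{dw}{dz}=g\,\mathcal J\,dH(gz,w)+r,\qquad r=iS_NU(-D(gz))\,[F(u)-F(S_Nu)] .
$$
By Eq. (11), $\|r\|_{H^1}\le CN\|\Pi_Nu\|_X$.

We integrate the derivative of $I(gz,w(z))$ and apply Lemmas 3 and 4. Since $E$ is Lipschitz on bounded subsets of $H^1$, Eq. (13) also controls $E(v)-E(w)$. Thus
$$
|E(v(z))-E(u_0)|\le C\lambda+Cgz\,e^{-c/\lambda}+CN^{-2}+CN(1+z)e^{-cN^{1/7}} .
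$$
If $z\le\exp(c_0g^{1/15})$ with $c_0$ small enough, the right side is at most $Cg^{-1/15}$. For large $g$ this is less than one, and so $\|u(z)\|_{H^1}\le M-1$. Lemma 3 keeps the $H^2$ norm finite. By continuity, the solution and these bounds extend up to $z=\exp(c_0g^{1/15})$. Together with the $L^\infty$ bound in Lemma 3, this proves (a).

For (b), part (a) gives $Q(v(z))\ge-2E(v(z))\ge\eta$ when $g$ is large. Hence $h_{u(z)}(s)\ge\eta$ for some $|s|\le\pi$. Suppose that no $c_\eta$ exists. Then there is a sequence of such functions, bounded in $H^1$, whose power in unit balls tends uniformly to zero. All its translates converge weakly to zero, which contradicts (L).

For (c), Theorem 1(b) provides a $\delta'>0$ such that
$$
\big|\|v\|_2^2-P\big|\le\delta',\quad E(v)\le e(P)+\delta'\quad\Longrightarrow\quad\operatorname{dist}_{H^1}(v,\mathcal G_P)\le\eta .
$$
Choose $\delta$ so that $u_0$ satisfies both hypotheses with $\delta'/2$, and choose $g_0$ so that $Cg_0^{-1/15}\le\delta'/2$. Conservation of power and part (a) complete the proof. ∎

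## IV. Conclusion

We have proved that an oscillating dispersion coefficient stabilizes (3+1)D light bullets in a Kerr medium. In the original units, the ground states are stable for large $g$ when
$$
P_1\sqrt{g/\omega}<P<P_2\sqrt{g/\omega},\qquad z\le(g/\omega)\exp(cg^{1/15}).
$$
At fixed $g/\omega$, the stable distance therefore grows faster than any power of the modulation frequency. Raising $\omega$ at fixed $g$ only rescales the problem.

The shape of the modulation matters at high power. The two-step map supports stable bullets at every power above $P_1$. The sinusoidal map lingers at the turning points of the accumulated dispersion, and this produces the upper threshold $P_2<57$.

The result has several limitations.

- The constants $g_0$ and $c$ are not explicit, and we do not claim that the exponent $1/15$ is optimal.
- The simulation in Ref. [2] has $g=4$ and $P\sqrt{\omega/g}\approx1.7\times10^3$. Theorem 2 neither confirms nor excludes that particular run, but Theorem 1 shows that no ground state exists at its power.
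- We have not proved that collapse occurs above $P_2$.
- Stability refers to the set $\mathcal G_P$, since we have not shown that the ground state is unique up to symmetries.
- The distance is finite. Stability for all $z$ is not expected, because dispersion-managed solitons are believed to lose power slowly by resonant radiation [21].
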